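# The Critical Charge of Two-Dimensional Polyampholytes with a Finite-Range Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-avoiding chain of $N$ quenched random charges on the square lattice, interacting through a square well of large range $\ell$. We prove that the critical total charge is of exact order $N\ell^{-1/6}$ in the thermodynamic limit. Above it, the energy is positive and the chain is straight on the scale of the interaction. Below it, the energy is negative and a positive fraction of the chain forms compact domains. We determine the order of the energy and of the number of neighbours throughout this phase. The results hold at every fixed temperature once $\ell$ is large, and use no annealed or replica approximation.

## 1. Introduction

The shape of a polyampholyte, a polymer carrying charges of both signs, results from a competition. Its excess charge $Q$ stretches it, while the fluctuations of charge along its sequence allow it to fold. Higgs and Joanny [1] described the collapse of a neutral chain by Debye–Hückel theory. For Coulomb forces in three dimensions, Kantor, Li and Kardar [2,3] found stretching beyond $Q\sim\sqrt N$, and Kantor and Kardar proposed a necklace of globules joined by strings.

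Short-range forces behave differently. For nearest-neighbour interactions, simulations indicate that the collapse survives up to a finite value of $Q/N$ [4]. In two dimensions Golding and Kantor [5] estimated this value as $0.6$, and Monari and Stella [6] studied the neutral chain by exact enumeration. The rigorous studies [7,8] concern walks with on-site interactions, mostly with annealed charges.

Ejtehadi and Rouhani [9] simulated planar chains with $N\le48$. They reported that the critical charge $Q_c$ is proportional to $N$ and decreases with the range of the force. For a square well of height $V$, they located the change of sign of an approximate mean energy at

$$Q_c^2\simeq N^2\tanh\beta V+N(1-\tanh\beta V).\tag{1}$$

This formula does not contain the range. As they pointed out, it is not a quenched average, and they left the quenched problem open.

We treat the quenched problem for the same potential, for large range $\ell$, and obtain

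$$Q_c\asymp N\ell^{-1/6}.\tag{2}$$

This proves the linear law in $N$ and gives the exponent of the dependence on the range. It also shows that (1) fails for wide wells.

The following heuristic explains the exponent. Consider two slabs of thickness $w$ and height $\sqrt{\ell w}$, a distance $\ell$ apart. The edge of the well is flat at this resolution, so only the facing parts of the slabs interact. Each slab holds $\mu\sim\ell^{1/2}w^{3/2}$ monomers. Sorting pieces of length $w$ by their charge polarizes the slabs and gains an energy $\mu/w$ per monomer. The excess charge costs $x^2\mu$, where $x=Q/N$, and this limits $w$ to $x^{-2}$. The slabs outweigh the strings joining them when $\mu\gtrsim\ell$, that is, when $x\lesssim\ell^{-1/6}$.

The slab is the Knapp example of Fourier analysis [10]. It is also known that bounded potentials whose Fourier transform changes sign produce clusters [11]. The main work here is to show that no configuration, however well adapted to its sequence, beats the slabs by more than a constant factor.

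## 2. The Model

A configuration $\gamma=(\gamma_1,\dots,\gamma_N)$ is a self-avoiding walk on $\mathbb Z^2$ starting at the origin. The sequence $q\in\{\pm1\}^N$ is uniform among those of total charge $Q$. By symmetry we take $x=Q/N\ge0$. With the height of the well as the unit of energy,

$$H(\gamma)=\sum_{i<j}q_iq_j\,U(\gamma_i-\gamma_j),\qquad U(z)=\mathbf 1\{|z|\le\ell\},$$

where $\ell$ is an integer and $|z|$ is the Euclidean norm. For each sequence, the Gibbs measure is proportional to $e^{-\beta H}$. At $\beta=\infty$ it is uniform on the ground states.

Let $P_r$ be the number of ordered pairs $(i,j)$, including $i=j$, with $|\gamma_i-\gamma_j|\le r$. We measure the shape by

$$n(r)=\frac{P_r}{N},\qquad s=\frac1{\ell(N-\ell)}\sum_{i=1}^{N-\ell}|\gamma_{i+\ell}-\gamma_i|.$$

Thus $n(r)$ is the mean number of monomers within distance $r$ of a monomer. A long straight rod has $n(\ell)\simeq2\ell$, the least possible value, and $s=1$, the largest.

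The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, and $c,C$ denote such constants. The symbol $o(1)$ refers to $\ell\to\infty$, uniformly in all other quantities.

## 3. Results

**Theorem.** There are absolute constants $0<c_0<C_0$ with the following property. For every $\varepsilon>0$ there are $\ell_0$ and $\beta_0$ such that the following holds for $\ell\ge\ell_0$, $\beta_0\ell^{-2/3}\le\beta\le\infty$, $N\ge N_0(\ell)$ and every $Q$. For all sequences outside a set of probability $e^{-\kappa(\ell)N}$, where $\kappa(\ell)>0$, and with Gibbs probability at least $1-e^{-N/2}$:

**(a)** If $x\ge C_0\ell^{-1/6}$, then

$$\Big|\frac{H}{Nx^2\ell}-1\Big|\le\varepsilon,\qquad n(\ell)\le(2+\varepsilon)\ell,\qquad s\ge1-\varepsilon.$$

**(b)** If $x\le c_0\ell^{-1/6}$, put $y=\max(x,\ell^{-1/2})$. Then $n(\ell)\ge4\ell$ and

$$-\frac HN\asymp\frac{\sqrt\ell}{y},\qquad n(\ell)\asymp\frac{\sqrt\ell}{y^3},\qquad n(y^{-2})\asymp y^{-4}.$$

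The estimates for $H$ also hold for its Gibbs average.

A disc of radius $r$ contains $O(r^2)$ sites. The last relation therefore says that a positive fraction of the monomers lie in regions of positive density on the scale $y^{-2}$. Table 1 lists the three regimes.

| Excess charge | $H/N$ | $n(\ell)$ | Local shape |
|---|---|---|---|
| $x\le\ell^{-1/2}$ | $\asymp-\ell$ | $\asymp\ell^2$ | compact on the scale $\ell$ |
| $\ell^{-1/2}\le x\le c_0\ell^{-1/6}$ | $\asymp-\sqrt\ell/x$ | $\asymp\sqrt\ell/x^3$ | compact on the scale $x^{-2}$ |
| $x\ge C_0\ell^{-1/6}$ | $\simeq x^2\ell$ | $\simeq2\ell$ | rod on the scale $\ell$ |

**Table 1.** The quenched chain for large range.

One may define $Q_c$ by the sign of the mean energy, as in [9], or by the loss of the rod shape. Both definitions give (2).

The threshold is more than a crossover. Fix $\beta$ and $\xi=x\ell^{1/6}$, and let $N\to\infty$ and then $\ell\to\infty$. The scaled energy $H/(N\ell^{2/3})$ tends to exactly $\xi^2$ for every $\xi\ge C_0$, and is negative for $\xi\le c_0$. No limiting energy can therefore be analytic in $\xi$ on $(0,\infty)$.

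## 4. The Critical Charge

### 4.1 Reductions

We may take the $q_i$ independent with mean $x$. Their sum then equals $Q$ with probability at least $1/(N+1)$, and conditioning on this event gives our ensemble. Exponentially unlikely events stay exponentially unlikely.

There are at most $4^N$ configurations. Hence $H>H_{\min}+2N/\beta$ has Gibbs probability at most $4^Ne^{-2N}\le e^{-N/2}$. The same count bounds the entropy, so $\langle H\rangle\le H_{\min}+N\ln4/\beta$. It therefore suffices to treat the *low-energy* configurations, those with

$$H\le H_{\min}+\tau N\ell^{2/3},$$

where $\tau=2/\beta_0$ is as small as we wish.

Let $L$ be the largest power of two not exceeding $\ell$. We assume that $N\ge\ell^3$ and that $L$ divides $N$. Discarding fewer than $L$ monomers changes the energy and the pair counts by $O(\ell^3)=O(N)$, which affects none of our estimates.

Put $P=P_\ell$, $\eta_i=q_i-x$, $\zeta_i=q_i+x$, and

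$$B(f,g)=\sum_{i,j}f_ig_jU(\gamma_i-\gamma_j).$$

Then

$$2H+N=x^2P+B(\eta,\zeta).\tag{3}$$

We shall also use a *doubling property*. For fixed $a$ and any set of monomers, the number of pairs within distance $ar$ is at most $C_a$ times the number within distance $r$. To see this, tile the plane by squares of diameter $r$ and apply $2uv\le u^2+v^2$ to their occupation numbers.

### 4.2 The Fourier transform of the well

**Lemma 1.** For $\theta\in[-\pi,\pi]^2$, the lattice transform $\widehat U(\theta)=\sum_zU(z)e^{-i\theta\cdot z}$ satisfies

$$|\widehat U(\theta)|\le C\ell^{1/2}|\theta|^{-3/2}+\epsilon_\ell\,\ell^{2/3},\qquad\epsilon_\ell\to0.$$

*Proof.* We follow the classical treatment of the circle problem. We use van der Corput's fifth-derivative test [12, Theorem 5.13]: if $|f^{(5)}|\asymp\lambda$ on an interval of length at most $M$, where $M\ge1$, then the sum of $e^{2\pi if(k)}$ over its integers is $O(M\lambda^{1/30}+M^{7/8}\lambda^{-1/30})$.

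Put $T=\ell^{1/3}$, fix $\alpha\in(0,1)$, and let $\delta=\alpha/T$. Let $\rho$ be a smooth radial probability density supported in the unit disc. For $|R-\ell|\le1$, let $\chi_R$ be the indicator of the disc of radius $R$ convolved with $\delta^{-2}\rho(\cdot/\delta)$. Poisson summation gives

$$\sum_z\chi_R(z)e^{-i\theta\cdot z}=\sum_{k\in\mathbb Z^2}F_R(p_k)\,\widehat\rho(\delta p_k),\qquad p_k=\theta+2\pi k.$$

Here $F_R(p)=2\pi RJ_1(R|p|)/|p|$, so $|F_R(p)|\lesssim R^{1/2}|p|^{-3/2}$.

By the asymptotics of $J_1$, the terms with $k\ne0$ add up to

$$\sqrt{8\pi RT}\;\,T^{-2}\sum_{k\ne0}G(p_k/T)\cos(R|p_k|-3\pi/4)+O(R^{-1/2}),\tag{4}$$

where $G(v)=|v|^{-3/2}\widehat\rho(\alpha v)$. We claim that this is $o(\ell^{2/3})$, uniformly in $\theta$ and $R$.

The function $G$ is continuous away from $0$, is $O(|v|^{-3/2})$ near $0$, and decays rapidly. With arbitrarily small error in the normalized sum, we may replace it by a finite combination of indicators of closed rectangles that avoid the zeros of

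$$\partial_1^5|v|=15v_1v_2^2(3v_2^2-4v_1^2)|v|^{-9}.$$

On each rectangle, the fifth derivative of $R|p_k|$ in $k_1$ has size $RT^{-4}\asymp T^{-1}$, with constants depending on the rectangle. Each of the $O(T)$ rows thus contributes $O(T^{29/30})$. Since $\sqrt{RT}\asymp\ell^{2/3}$, the claim follows.

Finally, $|U-\chi_\ell|\le\chi_{\ell+2\delta}-\chi_{\ell-2\delta}$. By the claim at $\theta=0$, the lattice sum of the right side is $8\pi\alpha\ell^{2/3}+o(\ell^{2/3})$. Let $\ell\to\infty$ and then $\alpha\to0$. ∎

### 4.3 A bound for every configuration

Below, the scales $r,w\le L$ are powers of two. Divide the chain into consecutive *$r$-blocks* of $r$ monomers. For a block $I$, let $\gamma_I$ be the position of its first monomer. Let $M_I(f)$ be the largest absolute value of the sum of $f$ over an initial segment of $I$.

Let $d_I$ count the $r$-blocks $J$ with $|\gamma_I-\gamma_J|\le6r$. Self-avoidance and doubling give

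$$d_I\lesssim r,\qquad\sum_Id_I\le P_{8r}/r^2\lesssim N\phi_r,\qquad\phi_r:=\frac{P_r}{Nr^2}\lesssim1.\tag{5}$$

Tile the plane by squares $\square$ of side $\ell$, and define

$$D_r(f)^2=r^{-2}\sum_{r\text{-blocks }I}d_IM_I(f)^2,\qquad\Lambda_w(f)^2=\sum_\square\Big(\sum_{\substack{w\text{-blocks }I\\ \gamma_I\in\square}}M_I(f)\Big)^2.$$

**Lemma 2.** For every configuration and all real sequences $f,g$,

$$|B(f,g)|\lesssim\Lambda_w(f)\Lambda_w(g)+\sqrt\ell\sum_{r\le w}r^{3/2}D_r(f)D_r(g)+\epsilon_\ell\ell^{2/3}\|f\|_2\|g\|_2.$$

*Proof.* Place the weight $f_i$ at $\gamma_i$, and call the resulting function on $\mathbb Z^2$ also $f$. Let

$$\psi_r(z)=r^{-4}(r-|z_1|)_+(r-|z_2|)_+.$$

This probability kernel is at most $r^{-2}$, and changes by at most $r^{-3}$ in one lattice step. Summation by parts in each $r$-block gives

$$|\psi_r*f(z)|\le2r^{-2}\sum_IM_I(f)\,\mathbf 1\{|z-\gamma_I|\le3r\}.\tag{6}$$

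Squaring and summing over $z$ yields $\|\psi_r*f\|_2\lesssim D_r(f)$.

Split $U$ into $\psi_w*U*\psi_w$ and a remainder. By (6), the first part contributes at most $C\sum M_I(f)M_J(g)$, summed over $w$-blocks with $|\gamma_I-\gamma_J|\le7\ell$. By Cauchy–Schwarz, this is $O(\Lambda_w(f)\Lambda_w(g))$.

The transform $\widehat\psi_r$ is a product of two normalized Fejér kernels. It lies in $[0,1]$, satisfies $1-\widehat\psi_r\lesssim r^2|\theta|^2$, and is bounded below for $|\theta|\le\pi/r$. Also $\widehat\psi_1=1$. Lemma 1 therefore gives

$$|\widehat U|\,(1-\widehat\psi_w^{\,2})\lesssim\sqrt\ell\sum_{r\le w}r^{3/2}\widehat\psi_r^{\,2}+\epsilon_\ell\ell^{2/3}.$$

For $|\theta|\le\pi/w$ use the term $r=w$, and otherwise a term with $r\asymp1/|\theta|$. Parseval's identity and Cauchy–Schwarz finish the proof. ∎

Let $W$ and $w_0$ be the largest powers of two not exceeding $\ell^{1/2}$ and $\ell^{1/3}$. Call a $W$-block $K$ *regular* if, for every $r\le w_0$, its $r$-blocks satisfy $\sum_{I\subset K}M_I(\eta)^2\le CW$.

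**Lemma 3.** Except with probability exponentially small in $N$, the sequence has the following properties.

1. For every $r$, the $r$-blocks satisfy $\sum_IM_I(\eta)^4\lesssim Nr$. In particular $\sum_IM_I(\eta)^2\lesssim N$.
2. Fix any $w$. For an $L$-block $K$, let $A_K$ be the sum of $M_I(\eta)$ over its $w$-blocks. Then $\sum_K(A_K-CL/\sqrt w)_+^2\lesssim Nw/L$.
3. At most $N\ell^{-3}$ of the $W$-blocks are irregular.

*Proof.* Each quantity is a sum of independent terms bounded in terms of $\ell$. By Hoeffding's inequality it suffices to bound the means, and to double the constants.

Doob's inequality gives $\mathbb EM_I(\eta)^p\le C_pr^{p/2}$ for $r$-blocks. This proves the first property.

For the second, $\mathbb EA_K\lesssim L/\sqrt w$ and $\mathbb E(A_K-\mathbb EA_K)^4\lesssim L^2$. Choose $C$ so that $a=CL/\sqrt w\ge2\mathbb EA_K$. Then $(A_K-a)_+\le(A_K-\mathbb EA_K)^2/(2a)$, so $\mathbb E(A_K-a)_+^2\lesssim w$.

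For the third, $W^{-1}\sum_{I\subset K}M_I(\eta)^2$ is an average of $W/r\gtrsim\ell^{1/6}$ independent variables, with all moments uniformly bounded. Markov's inequality with a high moment shows that irregularity has probability smaller than any power of $\ell$. ∎

We now fix a sequence with these properties. They do not involve $\gamma$, so the next bound holds for all configurations at once.

**Proposition 1.** With $m=w^{-1/2}$,

$$|B(\eta,\zeta)|\lesssim m(x+m)\big[P+Nw^2+N\ell^{1/2}w^{3/2}\phi_w^{1/8}\big]+\epsilon_\ell\ell^{2/3}N.\tag{7}$$

*Proof.* A $w$-block starting in $\square$ belongs to an $L$-block starting within distance $\ell$ of $\square$. There are $O(\ell)$ such $L$-blocks, by self-avoidance.

Write $A_K\le CmL+(A_K-CmL)_+$. By doubling, the first terms contribute $O(m^2P)$ to $\Lambda_w(\eta)^2$. By Cauchy–Schwarz and property 2, the second terms contribute $O(\ell\cdot Nw/L)$. Also $\Lambda_w(1)^2\lesssim P$ and $\zeta=\eta+2x$. Hence

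$$\Lambda_w(\eta)\Lambda_w(\zeta)\lesssim m(x+m)(P+Nw^2).\tag{8}$$

Next, (5) and property 1 give

$$D_r(\eta)^2\le r^{-2}\Big(\sum_IM_I(\eta)^4\Big)^{1/2}\Big(\sum_Id_I^2\Big)^{1/2}\lesssim\frac Nr\,\phi_r^{1/2},\qquad D_r(1)^2\lesssim N\phi_r.$$

Therefore $r^{3/2}D_r(\eta)D_r(\zeta)\lesssim N(xr+\sqrt r)\phi_r^{1/2}$. Since $P_r\le P_w$, we have

$$\phi_r^{1/2}\lesssim\phi_r^{1/8}\le\phi_w^{1/8}(w/r)^{1/4}.$$

The sum over $r\le w$ is thus $O\big(N(xw+\sqrt w)\phi_w^{1/8}\big)$. Now apply Lemma 2. ∎

### 4.4 A configuration of low energy

Put $y=\max(x,\ell^{-1/2})$ and $h=\sqrt\ell/y$.

**Proposition 2.** If $y\le c_0\ell^{-1/6}$, then $H_{\min}\le-cNh$, except with probability exponentially small in $N$. The constant $c$ does not change when $c_0$ is decreased.

*Proof.* Fix a small constant $\delta\le1/4$. Let $k$ be the largest multiple of $8$ not exceeding $\delta^2/y^2$, so that $k\le\ell/16$ and $x\sqrt k\le\delta$. Put

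$$t=\lfloor\sqrt{\ell k}/4\rfloor,\qquad b=\ell+\tfrac32k+1,\qquad\mu=(2k+2)t.$$

Then $\mu\asymp\delta^3\sqrt\ell/y^3$. We choose $c_0$ small enough that $\mu\ge\ell$.

A *tooth* has $2k+2$ monomers. It starts on a vertical axis, runs $k$ steps in a horizontal direction $\sigma=\pm1$, moves to the next row, and returns to the axis. A *comb* consists of $t$ consecutive teeth in rows $0,\dots,2t-1$, and has $\mu$ monomers.

Place combs on the axes in columns $0,b,2b,\dots$, traversed alternately upward and downward. Join them by horizontal strings of $b+1$ monomers, alternately in rows $2t$ and $-1$. The chain is self-avoiding for every choice of the signs $\sigma$. These signs do not affect which monomers belong to which tooth or string.

Call a monomer of a tooth *outer* if its distance $u$ from the axis exceeds $k/2$. Let $Z$ be the total charge of the $k$ outer monomers. Point the tooth to the right if $Z>0$, and to the left otherwise.

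We have $k\le\mathbb EZ^2\le2k$ and $\mathbb EZ^4\lesssim k^2$. Hölder's inequality gives $\mathbb E|Z|\asymp\sqrt k$, whereas $\mathbb EZ\le\delta\sqrt k$. By exchangeability, for small $\delta$ every outer monomer satisfies

$$\mathbb E[q_i\mathbf 1_{\sigma=+1}]=\frac{\mathbb EZ_+}k\asymp k^{-1/2},\qquad-\mathbb E[q_i\mathbf 1_{\sigma=-1}]=\frac{\mathbb EZ_-}k\asymp k^{-1/2}.\tag{9}$$

All other charges are independent of the signs and have mean $x$. We now bound the expected energy per comb.

*Pairs in one comb.* The diameter of a comb is at most $2k+2t\le\ell$, so $U=1$ whatever the signs. These pairs contribute at most $x^2\mu^2$.

*Pairs in different combs.* Only adjacent combs can interact. The left tooth must point right, the right tooth must point left, and the distances from the axes must satisfy $u+u'>3k/2$. Both monomers are then outer. By (9) and independence, each such pair has nonpositive expected energy.

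If $u,u'>7k/8$ and the teeth face each other, the pair does interact, because

$$(\ell-k/4)^2+(2t)^2\le\ell^2.$$

There are at least $c\mu^2$ such pairs, and together they contribute at most $-c\mu^2/k$.

*Pairs containing a string monomer.* There are $O(\ell\mu)=O(\mu^2)$ such pairs that can interact. The string charge is independent of the configuration and of the other charge. By (9), each pair contributes $O(xk^{-1/2})$.

The expected energy per comb is thus at most

$$\frac{\mu^2}{k}\big(-c+Cx^2k+Cx\sqrt k\big)\le-\frac{c\mu^2}{2k}\tag{10}$$

for small $\delta$. A comb and its string contain $O(\mu)$ monomers, and $\mu/k\asymp\sqrt{\ell k}\asymp h$. So $\mathbb EH_{\min}\le-cNh$ for large $N$.

Changing one charge changes $H_{\min}$ by $O(\ell^2)$. The bounded-differences inequality [13] completes the proof. ∎

### 4.5 Below the critical charge

We prove part (b). Since $h\ge\ell^{2/3}$, Proposition 2 shows that for small $\tau$ every low-energy configuration has

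$$x^2P+B(\eta,\zeta)\le-cNh.\tag{11}$$

*Upper bounds on $-H$ and $P$.* Let $w$ be the largest power of two not exceeding $\min(\ell,a^2/x^2)$, where $a$ is a large constant. Then $w\asymp y^{-2}$.

Suppose first that $a^2/x^2\le\ell$. Then $y=x$, and for large $a$ the coefficient of $P$ in (7) is at most $x^2/2$. Hence

$$2H+N\ge\tfrac12x^2P-CNh\big[(w/\ell)^{1/2}+\phi_w^{1/8}+\epsilon_\ell\big].\tag{12}$$

With (11), this gives $-H\asymp Nh$ and $P\lesssim Nh/y^2$.

If instead $a^2/x^2>\ell$, then $y\asymp\ell^{-1/2}$. Self-avoidance gives $P\lesssim N\ell^2\asymp Nh/y^2$, and (7) with (11) again gives $-H\asymp Nh$.

*Lower bound on $P$.* Apply (7) at a scale comparable to $\delta'/y^2$, where $\delta'$ is a small constant. By (11),

$$Nh\lesssim|B(\eta,\zeta)|\lesssim\frac{y^2}{\delta'}P+(\sqrt{\delta'}+\epsilon_\ell)Nh.$$

Thus $P\gtrsim Nh/y^2$, and so $n(\ell)\asymp\sqrt\ell/y^3$. Decreasing $c_0$ makes this at least $4\ell$.

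*Compactness.* Return to the scale $w$ chosen above. If $w/\ell$ is below a sufficiently small constant, (11) and (12) force $\phi_w\gtrsim1$. Otherwise $w\asymp\ell$, and doubling gives $P_w\gtrsim P\gtrsim Nw^2$. In both cases $n(w)\asymp w^2$. Doubling lets us replace $w$ by $y^{-2}$, which proves (b). ∎

### 4.6 Above the critical charge

At $x=\xi\ell^{-1/6}$, the bound (7) leaves a relative error of order $1/\xi$ in the energy. To obtain an exact rod phase at finite $\xi$, we must show that the fluctuations gain energy only in proportion to the amount of folding.

Let $X$ count the ordered pairs with $|i-j|>\ell$ and $|\gamma_i-\gamma_j|\le\ell$. Pairs with $|i-j|\le\ell$ always interact, so

$$P=2\ell N+X+O(N).\tag{13}$$

Put $\Delta_i=\ell-|\gamma_{i+\ell}-\gamma_i|$. Call a monomer *crowded* if more than $32W$ monomers lie within distance $8W$ of it.

**Lemma 4.** We have $\sum_i\Delta_i\le X+2N$. The number of crowded monomers is $O((X+N)/\ell)$.

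*Proof.* For $i\le N-2\ell$ and $1\le j\le\Delta_i$, the pair $(i,i+\ell+j)$ is counted by $X$. Rounding and the remaining values of $i$ cost at most $N+\ell^2$. This proves the first claim.

Every crowded monomer $i$ has a partner $j$ with $|i-j|\ge16W$ and $|\gamma_i-\gamma_j|\le8W$.

Suppose that $|i-j|>\ell/2$. Continue along the chain from $j$, away from $i$, for between $\ell/2$ and $\ell-8W$ steps. This produces at least $\ell/3$ pairs $(i,j')$ counted by $X$. It can fail only when $j$ is within $\ell$ steps of an end of the chain, which concerns $O(\ell W^2)=O(\ell^2)$ values of $i$. So this case accounts for $O(X/\ell+\ell^2)$ monomers.

Every other crowded monomer is an endpoint of an interval of length at most $\ell/2$, whose end-to-end distance is at most half its length. By Vitali's covering lemma, there is a disjoint family of these intervals whose total length $\Gamma$ is at least a constant times the number of such monomers.

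By the triangle inequality, $\Delta_i$ is at least half the total length of the chosen intervals inside $[i,i+\ell]$. Away from the ends of the chain, each chosen interval lies in at least $\ell/2$ such windows. Hence $\ell\Gamma\lesssim\sum_i\Delta_i+\ell^2\lesssim X+N$. ∎

**Proposition 3.** If $x\ge\ell^{-1/6}$, every configuration satisfies

$$|B(\eta,\zeta)|\le Cx\ell^{-1/6}X+o(1)\,x^2P.$$

*Proof.* Let $\mathcal S$ be the union of the $W$-blocks that contain an uncrowded monomer. Let $\mathcal R$ be the union of the remaining regular $W$-blocks. Subscripts will denote restriction to these sets. By property 3, the monomers outside both sets contribute $O(N\ell^{-3}W\ell^2)=O(N)$. Thus

$$B(\eta,\zeta)=B(\eta_{\mathcal R},\zeta_{\mathcal R})+B(\eta_{\mathcal S},\zeta)+B(\eta_{\mathcal R},\zeta_{\mathcal S})+O(N).$$

Note that $x^2P\ge x^2\ell N\ge\ell^{2/3}N$. So both the $O(N)$ term and the last term of Lemma 2 are $o(x^2P)$.

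*The terms containing $\mathcal S$.* Use Lemma 2 with $w=W$. Restriction to a union of $W$-blocks does not increase any $M_I$. By (8), the product of the two $\Lambda_W$ is $O(x\ell^{-1/4}P)$.

An $r$-block $I\subset\mathcal S$ has $d_I\le32W/r$, since all the blocks counted by $d_I$ lie within distance $8W$ of an uncrowded monomer. Property 1 and (5) give

$$D_r(\eta)\lesssim\sqrt{N/r},\qquad D_r(\zeta)\lesssim\sqrt N(x+r^{-1/2}),$$

and restriction to $\mathcal S$ improves either bound by the factor $\min(1,\sqrt W/r)$. The middle term of Lemma 2 is therefore at most a constant times

$$N\sqrt\ell\sum_{r\le W}(xr+\sqrt r)\min(1,\sqrt W/r)\lesssim N\big(x\ell^{3/4}\ln\ell+\ell^{5/8}\big).$$

Since $x\ge\ell^{-1/6}$, all these contributions are $o(x^2P)$.

*The term within $\mathcal R$.* Use Lemma 2 with $w=w_0$, so that $m=w_0^{-1/2}\asymp\ell^{-1/6}\lesssim x$. By Lemma 4,

$$\ell|\mathcal R|\lesssim X+N,\qquad B(1_{\mathcal R},1_{\mathcal R})\le X+(2\ell+1)|\mathcal R|\lesssim X+N.$$

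In a regular block, Cauchy–Schwarz bounds the sum of $M_I(\eta)$ over the $w_0$-blocks by $CmW$. Doubling, applied to $\mathcal R$, gives

$$\Lambda_{w_0}(\eta_{\mathcal R})\Lambda_{w_0}(\zeta_{\mathcal R})\lesssim m(x+m)B(1_{\mathcal R},1_{\mathcal R})\lesssim xm(X+N).$$

Regularity also gives $D_r(\eta_{\mathcal R})^2\lesssim|\mathcal R|/r$ and $D_r(\zeta_{\mathcal R})^2\lesssim|\mathcal R|(x+r^{-1/2})^2$ for $r\le w_0$. The middle term of Lemma 2 is then at most a constant times

$$\sqrt\ell\,|\mathcal R|(xw_0+\sqrt{w_0})\lesssim xm\,\ell|\mathcal R|\lesssim xm(X+N).$$

Since $xmN=o(x^2P)$, the proposition follows. ∎

Now let $x\ge C_0\ell^{-1/6}$, with $C_0\ge1$ large. Equations (3) and (13), with Proposition 3, give for every configuration

$$\big|2H-x^2(2\ell N+X)\big|\le\tfrac12x^2X+o(1)\,x^2\ell N.\tag{14}$$

The straight rod has $X=0$. Therefore $H_{\min}=(1+o(1))x^2\ell N$, and every low-energy configuration has

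$$X\le(4\tau+o(1))\,\ell N.$$

Equation (13) now bounds $n(\ell)$, and the first claim of Lemma 4 bounds $1-s$. Taking $\tau$ small and $\ell$ large proves (a), and with it the theorem. ∎

## 5. Discussion

For a wide square well, the quenched critical charge is proportional to $N$, as proposed in [9], and its coefficient decays as $\ell^{-1/6}$. A second scale, $Q\sim N\ell^{-1/2}$, marks where the compact domains become smaller than the range of the force.

The law depends on the dimension, unlike the estimate (1). On the cubic lattice, take $k=8$ and $t=\lfloor\sqrt{\ell k}/5\rfloor$ in Proposition 2. Replace each comb by a stack of $t$ combs in consecutive layers, traversed alternately upward and downward. Transverse distances within a stack are at most $\sqrt5\,t$, so the same pairs of facing monomers interact. Now $\mu=18t^2\ge\ell$ holds automatically, and the calculation leading to (10) applies whenever $x$ is below an absolute constant. Thus in three dimensions the energy remains negative up to a fraction $Q/N$ that does not vanish as $\ell\to\infty$.

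Several questions remain open. The theorem requires large $\ell$, and locates the transition within constant factors without showing that it occurs at a single value of $\xi$. It describes the chain on scales up to $\ell$, and does not determine the size exponent $\nu$ of the whole chain. Finally, the proof uses the sharp circular edge of the well, so it does not give the exponent for smooth potentials or for the long-range forces also simulated in [9].
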